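# A short proof of Voigtlaender's embedding theorem for decomposition spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Voigtlaender's criteria for embeddings between decomposition spaces, for all exponents in $(0,\infty]$ and under his hypotheses. The embedding is compared with one inequality between row norms and column norms of arrays, indexed by the intersecting pairs of sets of the two coverings. The comparison holds for arbitrary pairs of coverings. It also gives Voigtlaender's rigidity theorem, and exact criteria in three ranges of exponents when neither covering refines the other.

## 1. Introduction

**Known results.** Decomposition spaces were introduced by Feichtinger and Gröbner [FG]. They include Besov, modulation and $\alpha$-modulation spaces. Sharp embeddings between these special spaces are due to Sugimoto and Tomita [ST], Han and Wang [HW], and, for all parameters, independently to Voigtlaender [Vo] and to Guo, Fan, Wu and Zhao [GFWZ].

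The general theorem is due to Voigtlaender. Its most comprehensive form is [Vo, Theorem 7.5], which contains Theorems 7.2 and 7.4 of that paper. It is Theorem 1 below. Later work, such as [BV, FRR], takes these criteria from [Vo], and I know of no other proof.

**What is new.** We deduce Theorem 1 from a two-sided estimate, Theorem 2, that assumes no relation between the coverings. This removes three parts of the original argument.

1. Necessity in [Vo] takes six separate constructions (Theorems 6.13, 6.15, 6.17, 6.18 and Lemmas 6.19, 6.22). Each splits a covering into well-separated subfamilies and reassembles the estimates. We show that an embedding implies its own vector-valued extension (Lemma 5). Necessity then takes three substitutions and one limit. No covering is split into separated subfamilies.
2. Sufficiency in [Vo] passes through an auxiliary index set and sequence space (Theorem 5.6), which are chosen anew in three corollaries. Here it is a chain of three inequalities.
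3. Section 4 of [Vo] develops nested sequence spaces with overlapping blocks. The rows of an array are disjoint, and so are its columns, so Hölder's inequality suffices (Lemma 6).

Section 6 recovers the versions for general sequence spaces and the rigidity theorem. It also proves Corollary 8, which is not in [Vo]. We do not treat the auxiliary variants and applications in that paper.

**Credit.** Doubly localized pieces, distant translates, positive bumps and Khintchine's inequality all occur in [Vo]. The translation argument goes back to Hörmander [H], and the third test below to [HW]. The fourth test is in the spirit of de Leeuw's transference [dL]. Lemmas 3 and 4 are standard; see [T, §§1.4.1, 1.5.1], [TVV, §6] and [Vo, Lemmas 5.1, 5.2]. We include their proofs, and we use no result of [Vo].

## 2. Statements

### Setting

For a compactly supported distribution $f$ on $\mathbb R^d$, put $[f]_p=\|\check f\|_{L^p}$, where $\check f$ is the inverse Fourier transform. We write $\|\cdot\|_r$ for the $\ell^r$ quasi-norm. Let $p'$ be the conjugate exponent, with $p'=\infty$ for $p<1$. Define
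$$p^\downarrow=\min(p,p'),\qquad p^\uparrow=\max(p,p'),\qquad \frac1{s:q}=\Big(\frac1s-\frac1q\Big)_+ .$$
Fix $p_1,p_2\in(0,\infty]$ and put
$$\delta=1/p_1-1/p_2,\qquad \sigma=(1/p_1-1)_+ .$$
Implied constants depend only on $d$, the exponents and the constants in the hypotheses.

As in [Vo, Assumption 7.1], let $\mathcal Q=(Q_i)_{i\in I}$ be a family of open sets $Q_i=T_iQ_i'+t_i$ with union $\mathcal O$. Here $T_i\in GL_d(\mathbb R)$, and we put $a_i=|\det T_i|$. Call $i,i'$ *neighbours* if $Q_i\cap Q_{i'}\neq\emptyset$. We assume:

- The sets $Q_i'$ lie in a fixed ball, and each contains a ball of a fixed radius.
- Each index has boundedly many neighbours, and $\|T_i^{-1}T_{i'}\|\lesssim1$ for neighbours.
- There are $\varphi_i\in C_c^\infty(\mathcal O)$, vanishing off $Q_i$, with $\sum_i\varphi_i=1$ on $\mathcal O$ and $[\varphi_i]_p\lesssim_p a_i^{1-1/p}$ for $0<p\le1$.

Let $Y$ be a solid quasi-normed sequence space on $I$ on which summation over neighbours is bounded. We set $\|y\|_Y=\infty$ for $y\notin Y$; *solid* means that $|y|\le|z|$ implies $\|y\|_Y\le\|z\|_Y$. The main example is $\ell^q_w$, with quasi-norm $\|wy\|_q$, where $0<q\le\infty$ and the positive weight satisfies $w_i\asymp w_{i'}$ for neighbours.

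Let $\mathcal P=(P_j)_{j\in J}$, $\mathcal O'$, $S_j$, $b_j=|\det S_j|$, $\psi_j$, $Z$ be a second set of such data, with $\mathcal O\cap\mathcal O'\ne\emptyset$. The Fourier-side decomposition spaces $D_1\subset\mathcal D'(\mathcal O)$ and $D_2\subset\mathcal D'(\mathcal O')$ are defined by finiteness of
$$\|f\|_{D_1}=\big\|([\varphi_if]_{p_1})_i\big\|_Y,\qquad \|f\|_{D_2}=\big\|([\psi_jf]_{p_2})_j\big\|_Z .$$

The embedding is $\iota f=\sum_i\varphi_if$. Let $M$ be its norm from $D_1$ to $D_2$. We set $M=\infty$ unless the series converges unconditionally in $\mathcal D'(\mathcal O')$ for every $f\in D_1$ and defines a bounded map.

Whenever the series converges, $\iota f=f$ on $\mathcal O\cap\mathcal O'$ and $\operatorname{supp}\iota f\subset\overline{\operatorname{supp}f}$. Since $|\varphi_i|\le[\varphi_i]_1\lesssim1$, we have $\sum_i|\varphi_i|\lesssim1$. Dominated convergence therefore gives $\iota f=1_{\mathcal O}f$ for $f\in L^1_{\rm loc}(\mathcal O\cup\mathcal O')$. These are the properties of $\iota$ asserted in [Vo].

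For open $\Omega\subset\mathcal O\cap\mathcal O'$, let $N_\Omega$ be the norm of the identity from $C_c^\infty(\Omega)\cap D_1$ to $D_2$. Put $N=N_{\mathcal O\cap\mathcal O'}$. Then $N\le M$.

Let $\operatorname{dist}$ be the distance in the neighbour graph. Put $Q_i^n=\bigcup_{\operatorname{dist}(i,i')\le n}Q_{i'}$, and define $P_j^n$ likewise. A family of sets is *almost subordinate* to $\mathcal P$ if, for some fixed $k$, each member lies in some $P_j^k$. Finally, put
$$E=\{(i,j):Q_i\cap P_j\ne\emptyset\},\quad I_j=\{i:(i,j)\in E\},\quad J_i=\{j:(i,j)\in E\}.$$

### Voigtlaender's theorem

Let $Y=\ell^{q_1}_w$ and $Z=\ell^{q_2}_v$. Suppose that $I_0\subset I$ and $J_0\subset J$ satisfy:

**(H1)** $(Q_i)_{i\in I_0}$ is almost subordinate to $\mathcal P$, and $(P_j)_{j\in J_0}$ is almost subordinate to $\mathcal Q$.

**(H2)** Every $(i,j)\in E$ has $i\in I_0$ or $j\in J_0$.

Define
$$U(s)=\Big\|\Big(v_j\,\big\|(a_i^\delta/w_i)_{i\in I_j\cap I_0}\big\|_{s:q_1}\Big)_{j\in J}\Big\|_{q_2:q_1},$$
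$$V(r,\tau)=\Big\|\Big(w_i^{-1}\big\|\big(v_jb_j^\delta(a_i/b_j)^\tau\big)_{j\in J_i\cap J_0}\big\|_{q_2:r}\Big)_{i\in I}\Big\|_{q_2:q_1}.$$

**Theorem 1 (Voigtlaender).** Under these hypotheses the following hold.

**(a)** If $p_1\le p_2$, then $M\lesssim U(p_2^\downarrow)+V(p_1^\uparrow,\sigma)$.

**(b)** If $N<\infty$, then $p_1\le p_2$ and $U(p_2)+V(p_1,0)\lesssim N$. If $p_2=\infty$, then also $U(1)\lesssim N$.

**(c)** If $p_1=p_2$, then $U(2)+V(2,0)\lesssim N$.

**(d)** Suppose that $\mathcal O=\mathcal O'$. Suppose also that, uniformly, $a_i\asymp a_{i'}$ and $w_i\asymp w_{i'}$ for $i,i'\in I_j\cap I_0$, and $b_j\asymp b_{j'}$ and $v_j\asymp v_{j'}$ for $j,j'\in J_i\cap J_0$. Choose $i_j\in I_j$ for $j\notin J_0$, and choose $j_i\in J_i\cap J_0$ whenever this set is nonempty. Put
$$K_1(t)=\Big\|\Big(\frac{v_j}{w_{i_j}}\,a_{i_j}^{\delta-t}\,b_j^t\Big)_{j\notin J_0}\Big\|_{q_2:q_1},\qquad K_2(t)=\Big\|\Big(\frac{v_{j_i}}{w_i}\,b_{j_i}^{\delta-t}\,a_i^t\Big)_{i:\,J_i\cap J_0\ne\emptyset}\Big\|_{q_2:q_1},$$
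$$s_1=\max\Big\{0,\ \frac1{p_2}-\frac1{q_1},\ 1-\frac1{p_2}-\frac1{q_1}\Big\},\qquad s_2=\max\Big\{0,\ \frac1{q_2}-\frac1{p_1},\ \frac1{q_2}+\frac1{p_1}-1\Big\}.$$
If $p_1\le p_2$, then $M\asymp N\asymp K_1(s_1)+K_2(s_2)$. Otherwise $M=N=\infty$.

In [Vo, Theorem 7.5] one has $\mathcal O\cap\mathcal O'=A\cup B$, and $I_0,J_0$ index the sets that meet $A,B$ respectively. This implies (H2). Theorems 7.2 and 7.4 of [Vo] are the cases $(I_0,J_0)=(\emptyset,J)$ and $(I,\emptyset)$.

### The array estimate

We return to general $Y,Z$ and drop (H1) and (H2). For a nonnegative array $x=(x_{ij})$ supported in $E$, put
$$\operatorname{Row}_r(x)=\big\|(\|x_{i\cdot}\|_r)_i\big\|_Y,\qquad \operatorname{Col}_s(x)=\big\|(\|x_{\cdot j}\|_s)_j\big\|_Z .$$
For $F\subset E$ and a positive weight $m$ on $F$, let $A_F(m;r,s)\in[0,\infty]$ be the best constant in
$$\operatorname{Col}_s(mx)\le A\,\operatorname{Row}_r(x),$$
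over all $x$ supported in $F$ with $\operatorname{Row}_r(x)<\infty$. Let $A_F^0(m;r,s)$ be the best constant for finitely supported $x$. In formulas for $m_{ij}$ we abbreviate $a_i,b_j$ to $a,b$.

An *ellipsoid* is an invertible affine image of the open unit ball $B$.

**Theorem 2.**

*Upper bound.* Let $p_1\le p_2$. For $(i,j)\in E$, let $\mu_{ij}$ and $\nu_{ij}$ be the volumes of ellipsoids containing $Q_i\cap P_j$ and $Q_i\cup P_j$, respectively. Then
$$M\lesssim A_E\big(\mu^\delta(\nu/b)^\sigma;\ p_1^\uparrow,\ p_2^\downarrow\big).$$

*Lower bounds.* Fix an integer $n\ge0$, an open set $\Omega\subset\mathcal O\cap\mathcal O'$, and $F\subset E$. For $(i,j)\in F$, let $R_{ij}\subset\Omega\cap Q_i^n\cap P_j^n$ be an ellipsoid of volume $\rho_{ij}$. Then $A_F^0(m;r,s)\lesssim N_\Omega$ in each of the following cases.

| | $m$ | $r$ | $s$ | Additional hypothesis |
|---|---|---|---|---|
| (T1) | $\rho^\delta$ | $p_1$ | $p_2$ | none |
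| (T2) | $\rho^{1/p_1}b^{-1/p_2}$ | $p_1$ | $1$ | none |
| (T3) | $a^{1/p_1-1}\rho^{1-1/p_2}$ | $\infty$ | $p_2$ | $\Omega=\mathcal O$, and $Q_i^{n+1}\cap P_j^{n+1}$ lies in an ellipsoid of volume $\lesssim\rho_{ij}$ |
| (T4) | $1$ | $2$ | $2$ | $p_1=p_2<\infty$ |

## 3. Preliminaries

Besides elementary Fourier analysis, we use two classical results.

- *Riesz–Thorin for mixed norms* [BP]. Suppose that a linear operator has norm at most $C$ from $L^p$ to $\ell^r(L^p)$ for two pairs $(p,r)\in[1,\infty]^2$. Then the same holds along the segment joining the two points $(1/p,1/r)$.
- *Khintchine's inequality.* For $0<p<\infty$ and independent $\theta_k$ uniform on $[0,1]$, we have $\|\sum_k c_k\exp(2\pi\mathrm i\theta_k)\|_{L^p(d\theta)}\asymp_p\|c\|_2$.

The coverings are open and each set has finitely many neighbours, so they are locally finite. For fixed $k$, boundedly many $i'$ satisfy $\operatorname{dist}(i,i')\le k$, and these have $\|T_i^{-1}T_{i'}\|\lesssim1$. By symmetry $a_{i'}\asymp a_i$. Moreover $T_i^{-1}Q_i^k$ has bounded diameter. Hence:

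**(G)** $Q_i$ contains an ellipsoid of volume $\asymp a_i$, and $Q_i^k$ lies in an ellipsoid of volume $\asymp_k a_i$.

Given $n$, put $\tilde\varphi_i=\sum_{\operatorname{dist}(i,i')\le n+1}\varphi_{i'}$. This function equals $1$ on $Q_i^n$ and vanishes off $Q_i^{n+1}$. Define $\tilde\psi_j$ likewise. Write $i\sim i'$ if $\operatorname{dist}(i,i')\le n+2$. For $y\ge0$ put $y_i^*=\sum_{i'\sim i}y_{i'}$, so that $\|y^*\|_Y\lesssim\|y\|_Y$.

Fix $0\le g\in C_c^\infty(B)$ with $\int g=1$. We shall use the scaling rule
$$[f(T^{-1}(\cdot-t))]_p=|\det T|^{1-1/p}[f]_p.$$

**Lemma 3.** Let a distribution $f$ and a test function $h$ be supported in the closure of an ellipsoid $R$. Put $\bar p=\min(p,1)$. Then

(a) $[f]_q\lesssim|R|^{1/p-1/q}[f]_p$ for $0<p\le q\le\infty$;

(b) $[hf]_p\lesssim|R|^{1/\bar p-1}[h]_{\bar p}[f]_p$ for $0<p\le\infty$.

*Proof.* By scaling, assume $R=B$.

(a) By Hölder's inequality it suffices to treat $q=\infty$. For $0<\varepsilon<1$, the Schwartz function $G=\check f\cdot\check g(\varepsilon\,\cdot)$ has spectrum in $2B$. So $G=G*\eta$ for a fixed Schwartz function $\eta$. If $p\ge1$, this gives $\|G\|_{L^\infty}\lesssim\|G\|_{L^p}$. If $p<1$, the same bound follows from
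$$\|G\|_{L^\infty}\lesssim\|G\|_{L^1}\le\|G\|_{L^\infty}^{1-p}\|G\|_{L^p}^p.$$
Now $|G|\le|\check f|$, and $G\to\check f$ pointwise as $\varepsilon\to0$.

(b) For $p\ge1$ this is Young's inequality. For $p<1$, apply (a) with $q=1$ to the Fourier transform of $y\mapsto\check h(y)\check f(z-y)$, which is supported in $2\overline B$. This gives
$$|\check h*\check f(z)|^p\lesssim\int|\check h(y)\check f(z-y)|^p\,dy.$$
Integrate in $z$. ∎

By (G) and Lemma 3(a), both $[\varphi_i]_p$ and $[\tilde\varphi_i]_p$ are $\lesssim a_i^{1-1/p}$ for every $p\in(0,\infty]$. By (G) and Lemma 3(b), a test function $h$ vanishing off $Q_{i'}^{n+1}$ satisfies
$$[\varphi_ih]_p\lesssim 1_{\{i\sim i'\}}\,[h]_p. \tag{1}$$

**Lemma 4.** For compactly supported distributions $f$ and $f_i$:

(a) $\|([\chi_kf]_p)_k\|_{p^\uparrow}\lesssim[f]_p$ for $1\le p\le\infty$, where $(\chi_k)$ is $(\psi_j)$ or $(\tilde\varphi_i)$;

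(b) $[\sum_if_i]_p\lesssim\|([f_i]_p)_i\|_{p^\downarrow}$ for $0<p\le\infty$ and finite families with $f_i=\tilde\varphi_if_i$.

*Proof.* (a) We have $[\chi_k]_1\lesssim1$, and hence $\sum_k|\chi_k|^2\lesssim1$ by bounded overlap. Consider $G\mapsto(\check\chi_k*G)_k$ as a map from $L^p$ to $\ell^{p^\uparrow}(L^p)$. It is bounded for $p=1,\infty$ by Young's inequality, and for $p=2$ by Plancherel's theorem. Interpolate.

(b) For $p\le1$ use the $p$-triangle inequality. For $p\ge1$ and $h\in C_c^\infty$, Hölder's inequality and (a) give
$$\Big|\Big\langle\sum_if_i,h\Big\rangle\Big|\le\sum_i[f_i]_p\,[\tilde\varphi_ih]_{p'}\lesssim\|([f_i]_p)_i\|_{p^\downarrow}\,[h]_{p'} .$$
Take the supremum over $[h]_{p'}\le1$. ∎

## 4. Proof of Theorem 2

### The upper bound

Let $m=\mu^\delta(\nu/b)^\sigma$, and assume $A=A_E(m;p_1^\uparrow,p_2^\downarrow)<\infty$. For $f\in D_1$ put $f_{ij}=\psi_j\varphi_if$, which vanishes unless $(i,j)\in E$. On $E$ put $x_{ij}=(b_j/\nu_{ij})^\sigma[f_{ij}]_{p_1}$. Then
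$$\|x_{i\cdot}\|_{p_1^\uparrow}\lesssim[\varphi_if]_{p_1},\qquad [f_{ij}]_{p_2}\lesssim m_{ij}x_{ij},\qquad \Big[\sum_{i\in I'}f_{ij}\Big]_{p_2}\lesssim\big\|([f_{ij}]_{p_2})_{i\in I'}\big\|_{p_2^\downarrow}$$
for finite $I'\subset I$. The first inequality is Lemma 4(a) if $p_1\ge1$, and Lemma 3(b) if $p_1<1$. The second is Lemma 3(a), and the third is Lemma 4(b).

The first inequality gives $\operatorname{Col}_{p_2^\downarrow}(mx)\lesssim A\|f\|_{D_1}<\infty$. Since $p_2^\downarrow<\infty$, the other two show that $\sum_i\check f_{ij}$ converges unconditionally in $L^{p_2}$, with norm $\lesssim\|(mx)_{\cdot j}\|_{p_2^\downarrow}$.

By Lemma 3(a) for an ellipsoid containing $P_j$, the convergence is also uniform. So $\sum_if_{ij}$ converges in $\mathcal S'$. Since $(\psi_j)$ is a locally finite partition of unity, the series $\iota f$ converges unconditionally in $\mathcal D'(\mathcal O')$, and $\psi_j\,\iota f=\sum_if_{ij}$. Therefore $\|\iota f\|_{D_2}\lesssim A\|f\|_{D_1}$. ∎

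### The lower bounds

Assume $N_\Omega<\infty$. For $f\in C_c^\infty(\Omega)\cap D_1$ we have
$$\big\|([\tilde\psi_jf]_{p_2})_j\big\|_Z\lesssim\|f\|_{D_2}\le N_\Omega\big\|([\varphi_if]_{p_1})_i\big\|_Y. \tag{2}$$
This extends to arbitrary finite families, however their supports overlap.

**Lemma 5.** For every finite family $(f_k)$ in $C_c^\infty(\Omega)$,
$$\Big\|\Big(\big\|([\tilde\psi_jf_k]_{p_2})_k\big\|_{p_2}\Big)_j\Big\|_Z\lesssim N_\Omega\Big\|\Big(\big\|([\varphi_if_k]_{p_1})_k\big\|_{p_1}\Big)_i\Big\|_Y,$$
provided the quasi-norm on the right is finite.

*Proof.* Number the family by $k=1,2,\dots$ and put $f^t(\xi)=\sum_k\exp(2\pi\mathrm ikt\xi_1)f_k(\xi)$. For a test function $h$, the function $(hf^t)^\vee$ is a sum of translates of the Schwartz functions $(hf_k)^\vee$. These move apart as $t\to\infty$, so
$$[hf^t]_p\longrightarrow\|([hf_k]_p)_k\|_p\qquad(0<p\le\infty).$$
Indeed, translates of compactly supported functions eventually have disjoint supports. Schwartz functions are $L^p$-limits of such functions, also for $p=\infty$.

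Apply this with $(h,p)=(\varphi_i,p_1)$ and $(\tilde\psi_j,p_2)$. Only finitely many limits are nonzero, and a zero limit forces $hf^t=0$ for all $t$. So for large $t$ all these quantities are within a factor $2$ of their limits. Apply (2) to $f^t$ and use solidity. ∎

Now let $x$ be finitely supported in $F$, with $\operatorname{Row}_r(x)<\infty$. Put $y_i=\|x_{i\cdot}\|_r$, so that $\|y^*\|_Y\lesssim\operatorname{Row}_r(x)$. By Lemma 5, it suffices to find a finite family $(f_k)$ in $C_c^\infty(\Omega)$ such that, for all $i$ and $j$,
$$\big\|([\varphi_if_k]_{p_1})_k\big\|_{p_1}\lesssim y_i^*,\qquad \big\|([\tilde\psi_jf_k]_{p_2})_k\big\|_{p_2}\gtrsim\|(mx)_{\cdot j}\|_s. \tag{3}$$
Let $g_{ij}\ge0$ be an affine copy of $g$ supported in $R_{ij}$, normalized by $[g_{ij}]_{p_1}=1$. By scaling,
$$[g_{ij}]_p\asymp\rho_{ij}^{1/p_1-1/p},\qquad \int g_{ij}\asymp\rho_{ij}^{1/p_1}.$$
Also $\tilde\varphi_ig_{ij}=\tilde\psi_jg_{ij}=g_{ij}$.

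**(T1): one function for each entry.** Take the family $(x_{ij}g_{ij})$. The first half of (3) follows from (1). The second follows from $[\tilde\psi_jg_{ij}]_{p_2}\asymp\rho_{ij}^\delta$.

**(T2): one function for each column.** Take $f_j=\sum_ix_{ij}g_{ij}$. By (1), $[\varphi_if_j]_{p_1}\lesssim\sum_{i'\sim i}x_{i'j}$, which gives the first half of (3). The function $f_j=\tilde\psi_jf_j$ is supported in $P_j^n$. So (G) and Lemma 3(a) give the second half:
$$b_j^{1/p_2}[f_j]_{p_2}\gtrsim[f_j]_\infty\ge\int f_j\asymp\sum_i\rho_{ij}^{1/p_1}x_{ij}.$$

**(T3): one function for each row.** Take $f_i=y_ia_i^{1/p_1-1}\tilde\varphi_i$. Then $[f_i]_{p_1}\lesssim y_i$, and (1) gives the first half of (3). For $(i,j)\in F$, apply Lemma 3(b) to $g_{ij}=g_{ij}\cdot(\tilde\psi_j\tilde\varphi_i)$, using the ellipsoid in the hypothesis. This gives
$$\rho_{ij}^{\delta}\lesssim\rho_{ij}^{1/p_1-1}[\tilde\psi_j\tilde\varphi_i]_{p_2}.$$
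Since $y_i\ge x_{ij}$, we get $[\tilde\psi_jf_i]_{p_2}\gtrsim m_{ij}x_{ij}$. This gives the second half.

**(T4): a single function.** Write $p=p_1=p_2<\infty$. For $e=(i,j)\in\operatorname{supp}x$, choose points $\xi_e\in R_e$ that are linearly independent over $\mathbb Q$. They can be chosen one at a time, because rational spans are countable. Put
$$f_\varepsilon(\xi)=\varepsilon^{d(1/p-1)}\sum_ex_e\,g\big((\xi-\xi_e)/\varepsilon\big),$$
with $\varepsilon$ so small that each summand is supported in its $R_e$. For a test function $h$, a change of variables gives
$$[hf_\varepsilon]_p=\Big\|\sum_ex_e\exp(2\pi\mathrm i\,\xi_e\cdot z/\varepsilon)\,\big(h(\xi_e+\varepsilon\,\cdot)\,g\big)^\vee(z)\Big\|_{L^p(dz)}.$$
The last factor in each summand tends to $h(\xi_e)\check g$ in $\mathcal S$ as $\varepsilon\to0$.

For every continuous function $G$ on the torus $(\mathbb R/\mathbb Z)^{\operatorname{supp}x}$,
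$$\int|\check g(z)|^p\,G\big((\xi_e\cdot z/\varepsilon)_e\big)\,dz\longrightarrow[g]_p^p\int G(\theta)\,d\theta .$$
This is trivial for constants. For nonconstant characters it follows from rational independence and the Riemann–Lebesgue lemma. The general case follows by uniform approximation. With Khintchine's inequality we obtain
$$\lim_{\varepsilon\to0}\,[hf_\varepsilon]_p=[g]_p\Big\|\sum_eh(\xi_e)x_e\exp(2\pi\mathrm i\theta_e)\Big\|_{L^p(d\theta)}\asymp\|(h(\xi_e)x_e)_e\|_2 .$$
For $h=\varphi_i$ the limit is $\lesssim y_i^*$, and $\varphi_if_\varepsilon=0$ whenever $y_i^*=0$. For $h=\tilde\psi_j$ the limit is $\gtrsim\|x_{\cdot j}\|_2$. Only finitely many of the conditions (3) are nontrivial. So the single function $f_\varepsilon$ satisfies them all when $\varepsilon$ is small. ∎

## 5. Proof of Theorem 1

**Lemma 6.** Let $Y=\ell_w^{q_1}$ and $Z=\ell_v^{q_2}$, and extend $m$ by zero off $F$. Then $A_F=A_F^0$. If the rows of $F$ have bounded cardinality, then
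$$A_F(m;r,s)\asymp\Big\|\big(v_j\|(m_{ij}/w_i)_i\|_{s:q_1}\big)_j\Big\|_{q_2:q_1}.$$
If the columns of $F$ have bounded cardinality, then
$$A_F(m;r,s)\asymp\Big\|\big(w_i^{-1}\|(v_jm_{ij})_j\|_{q_2:r}\big)_i\Big\|_{q_2:q_1}.$$

*Proof.* Monotone convergence gives $A_F=A_F^0$. By Hölder's inequality and its converse, multiplication by a sequence $u$ has norm $\|u\|_{s:q}$ from $\ell^q$ to $\ell^s$.

If the rows are bounded, then
$$\operatorname{Row}_r(x)\asymp\|(w_ix_{ij})_{i,j}\|_{q_1}=\big\|\big(\|(w_ix_{ij})_i\|_{q_1}\big)_j\big\|_{q_1}.$$
Both sides of the inequality defining $A_F$ are now computed column by column. Optimize first within each column, and then over the norms of the columns. This gives the first formula.

If the columns are bounded, then $\operatorname{Col}_s(mx)\asymp\|(v_jm_{ij}x_{ij})_{i,j}\|_{q_2}$. The same argument applies row by row. ∎

**Specializing Theorem 2.** Put
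$$F_1=\{(i,j)\in E:i\in I_0\},\qquad F_2=\{(i,j)\in E:j\in J_0\}.$$
By (H2), $E\setminus F_2\subset F_1$. Let $k$ be a common constant for (H1), and take $n=2k+1$.

If $Q_i\subset P_{j'}^k$, then every $j\in J_i$ has $\operatorname{dist}(j,j')\le k+1$. So the rows of $F_1$ are bounded, and $Q_i\subset P_j^n$ on $F_1$. Likewise the columns of $F_2$ are bounded, and $P_j\subset Q_i^n$ on $F_2$. By (G), we may apply Theorem 2 with
$$\rho\asymp\mu\asymp a,\quad\nu\asymp b\quad\text{on }F_1,\qquad\qquad \rho\asymp\mu\asymp b,\quad\nu\asymp a\quad\text{on }F_2,$$
choosing $R_{ij}\subset Q_i$ and $R_{ij}\subset P_j$, respectively.

For the upper bound, use the first choice on $E\setminus F_2$ and the second on $F_2$. For $p_1\le p_2$, the quasi-triangle inequality gives
$$M\lesssim A_{E\setminus F_2}\big(a^\delta;p_1^\uparrow,p_2^\downarrow\big)+A_{F_2}\big(b^\delta(a/b)^\sigma;p_1^\uparrow,p_2^\downarrow\big). \tag{4}$$
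Next, apply (T1) to one entry $(i,j)$ with $\Omega\cap Q_i\cap P_j\ne\emptyset$ and $1_{\{i\}}\in Y$. This gives
$$\rho^\delta\|1_{\{j\}}\|_Z\lesssim N_\Omega\|1_{\{i\}}\|_Y\qquad\text{for all small }\rho>0. \tag{5}$$
Hence $N_\Omega<\infty$ forces $\delta\ge0$, that is, $p_1\le p_2$. Both (4) and (5) hold for general $Y,Z$.

**Parts (a)–(c).** By Lemma 6,
$$A_{F_1}(a^\delta;r,s)\asymp U(s),\qquad A_{F_2}\big(b^\delta(a/b)^\tau;r,s\big)\asymp V(r,\tau).$$
So (a) follows from (4). Part (b) follows from (5), from (T1) on $F_1$ and on $F_2$, and, when $p_2=\infty$, from (T2) on $F_1$.

If $p_1=p_2<\infty$, part (c) is (T4) on $F_1$ and on $F_2$. If $p_1=p_2=\infty$, it follows from (b), since $U(2)\le U(1)$ and $V(2,0)\le V(\infty,0)$.

**Part (d).** By (b), we may assume $p_1\le p_2$. Let $j\notin J_0$, so that $I_j\subset I_0$. The sets $Q_i$ with $i\in I_j$ cover $P_j$ and lie in $P_j^n$. They overlap boundedly and have volume $\asymp a_{i_j}$. Hence
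$$\#I_j\asymp b_j/a_{i_j}.$$
Similarly, when $J_i\cap J_0\neq\emptyset$,
$$\#(J_i\cap J_0)\asymp a_i/b_{j_i}.$$
The upper estimate is proved in the same way. So is the lower estimate when $i\notin I_0$, since then $J_i\subset J_0$. When $i\in I_0$, the lower estimate is trivial, since $Q_i\subset P_{j_i}^n$ gives $a_i\lesssim b_{j_i}$.

The inner sequences in Lemma 6 are now constant up to bounded factors, and we know their lengths. Therefore
$$A_{E\setminus F_2}\big(a^\delta(b/a)^\tau;r,s\big)\asymp K_1\big(\tau+(1/s-1/q_1)_+\big),$$
$$A_{F_2}\big(b^\delta(a/b)^\tau;r,s\big)\asymp K_2\big(\tau+(1/q_2-1/r)_+\big).$$
We have $(1/p_2^\downarrow-1/q_1)_+=s_1$, because $1/p_2^\downarrow=\max(1/p_2,1-1/p_2)$. We also have $\sigma+(1/q_2-1/p_1^\uparrow)_+=s_2$. For $p_1\ge1$ this follows from $1/p_1^\uparrow=\min(1/p_1,1-1/p_1)$; for $p_1<1$ both sides equal $1/q_2+1/p_1-1$. Thus (4) gives
$$M\lesssim K_1(s_1)+K_2(s_2).$$

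Conversely, (T1) and (T2) on $E\setminus F_2$ give $K_1(t)\lesssim N$ for
$$t=(1/p_2-1/q_1)_+\quad\text{and}\quad t=(1-1/q_1)_+-1/p_2 .$$
The larger of these numbers is $s_1$. Likewise, (T1) and (T3) on $F_2$ give $K_2(t)\lesssim N$ for
$$t=(1/q_2-1/p_1)_+\quad\text{and}\quad t=1/p_1-1+1/q_2 .$$
Here (T3) applies because $\mathcal O=\mathcal O'$ and $P_j^{n+1}$ lies in an ellipsoid of volume $\asymp b_j$. The larger of these two numbers is $s_2$. Hence $K_1(s_1)+K_2(s_2)\lesssim N\le M$. ∎

## 6. Further consequences

### General sequence spaces

For general $Y,Z$, and under (H1), Voigtlaender states his criteria through the inequalities
$$\Big\|\big(\|(a_i^\delta c_i)_{i\in I_j\cap I_0}\|_s\big)_j\Big\|_Z\le C\|c\|_Y\qquad(\operatorname{supp}c\subset I_0), \tag{6}$$
$$\|c\|_Z\le C\Big\|\big(\|(c_j/m_{ij})_{j\in J_i\cap J_0}\|_r\big)_i\Big\|_Y\qquad(\operatorname{supp}c\subset J_0), \tag{7}$$
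where $m=b^\delta(a/b)^\tau$. By solidity we may take $c\ge0$.

The best constant in (6) is $\asymp A_{F_1}(a^\delta;r,s)$. To see this, substitute $x_{ij}=c_i$ in one direction and $c_i=\max_jx_{ij}$ in the other.

The best constant in (7) is $\asymp A_{F_2}(m;r,s)$. Substitute $x_{ij}=c_j/m_{ij}$ in one direction and $c_j=\max_im_{ij}x_{ij}$ in the other. In the latter case $c_j/m_{ij}\lesssim\sum_{i'\sim i}x_{i'j}$, because for $j\in J_0$ any two $i,i'\in I_j$ satisfy $i\sim i'$.

These substitutions preserve finite support, so we obtain the following.

- Under (H2) and for $p_1\le p_2$, the map $\iota$ is bounded if (6) holds with $s=p_2^\downarrow$ and (7) holds with $(r,\tau)=(p_1^\uparrow,\sigma)$. This follows from (4) and contains [Vo, Theorems 1.1, 1.3].
- If $N_\Omega<\infty$ for $\Omega=\bigcup_{i\in I_0}Q_i$, then (6) holds for finitely supported $c$ with $s=p_2$, and with $s=1$ if $p_2=\infty$. This follows from (T1) and (T2). With (5), it contains [Vo, Theorem 1.6].
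- If $N_\Omega<\infty$ for $\Omega=\bigcup_{j\in J_0}P_j$, then (7) holds for finitely supported $c$ with $(r,\tau)=(p_1,0)$. This follows from (T1) and is [Vo, Theorem 1.8].

Estimate (5) gives [Vo, Theorem 1.5]. Theorems 1.7 and 1.9 of [Vo] are contained in Theorem 1(d).

### Rigidity

**Corollary 7** ([Vo, Theorem 6.9]). Let $\mathcal O=\mathcal O'$, and let $Y,Z$ contain all finitely supported sequences. Suppose that $\|f\|_{D_1}\asymp\|f\|_{D_2}$ on $C_c^\infty(\mathcal O)$. Then $p_1=p_2=:p$, and $\|1_{\{i\}}\|_Y\asymp\|1_{\{j\}}\|_Z$ for $(i,j)\in E$. If $p\ne2$, then $\#J_i$ and $\#I_j$ are uniformly bounded.

If $Y=\ell_w^{q_1}$ and $Z=\ell_v^{q_2}$, then $q_1=q_2=:q$, and these cardinalities are bounded whenever $(p,q)\ne(2,2)$.

*Proof.* The first two claims follow from (5) in both directions.

Let $G\subset J_i$ have $k$ elements, and take $x=1_{\{i\}\times G}$. Using (T1) in both directions gives
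$$\|1_G\|_Z\asymp k^{1/p}\|1_{\{i\}}\|_Y.$$
If $p<\infty$, (T4) gives the same relation with $k^{1/2}$ in place of $k^{1/p}$. If $p=\infty$, (T2) for the reverse embedding gives $k\|1_{\{i\}}\|_Y\lesssim\|1_G\|_Z$. So $k$ is bounded unless $p=2$. In the weighted case we also have $\|1_G\|_Z\asymp k^{1/q_2}\|1_{\{i\}}\|_Y$, so $k$ is bounded unless $p=q_2=2$. The argument for $I_j$ is symmetric.

It remains to show $q_1=q_2$. Each $Q_i$ lies in the compact set $\operatorname{supp}\tilde\varphi_i\subset\mathcal O$, and likewise for $P_j$. So finitely many of these sets never cover $\mathcal O$. Hence, for every $k$, the set $E$ contains $k$ entries in distinct rows and columns. Put $x_{ij}=1/w_i$ on them. Then (T1) gives $k^{1/q_2}\lesssim k^{1/q_1}$, so $q_1\le q_2$. Symmetry gives equality. ∎

### Coverings without subordinateness

Following [Vo], call $\mathcal Q$ *almost structured* if there are open sets $Q_i''$ with the following properties: $\overline{Q_i''}\subset Q_i'$, the sets $T_iQ_i''+t_i$ cover $\mathcal O$, and only finitely many distinct sets occur among the $Q_i'$ and $Q_i''$.

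**Corollary 8.** Let $\mathcal Q,\mathcal P$ be any almost structured coverings. Let $Y=\ell_w^{q_1}$, $Z=\ell_v^{q_2}$ and $p_1\le p_2$. Put
$$\kappa_{ij}=|T_iB\cap S_jB|,\qquad A=A_E\big(\kappa^\delta(a/\kappa)^\sigma;p_1^\uparrow,p_2^\downarrow\big).$$
Then $M\lesssim A$. Moreover, $M\asymp N\asymp A$ in each of these cases:

1. $p_1=p_2=2$;
2. $p_1\ge2$ and $p_2=\infty$;
3. $p_1\le1$, $p_2\le2$ and $\mathcal O\subset\mathcal O'$.

*Proof.* Fix $(i,j)\in E$ and $\xi\in Q_i\cap P_j$. The point $\xi$ lies in $T_{i'}Q_{i'}''+t_{i'}$ for some neighbour $i'$ of $i$. So there are uniform constants $c,C>0$ with
$$\xi+cT_iB\subset Q_i^1\subset Q_i^2\subset\xi+CT_iB,$$
and likewise for $P_j$ and $S_j$.

In suitable linear coordinates, $T_iB$ is the unit ball and $S_jB$ has semi-axes $\lambda_1,\dots,\lambda_d$ along the coordinate axes. Let $R^-$ and $R^+$ be the coaxial ellipsoids with semi-axes $\min(1,\lambda_k)$ and $\max(1,\lambda_k)$. Then
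$$R^-\subset T_iB\cap S_jB\subset\sqrt2R^-,\qquad T_iB\cup S_jB\subset R^+,\qquad |R^-||R^+|=|T_iB||S_jB| .$$
So Theorem 2 applies on all of $E$ with $n=1$, $\Omega=\mathcal O\cap\mathcal O'$, $R_{ij}=\xi+cR^-$, and
$$\rho\asymp\mu\asymp\kappa,\qquad \nu\asymp ab/\kappa.$$
The ellipsoid hypothesis of (T3) holds because $Q_i^2\cap P_j^2\subset\xi+\sqrt2\,CR^-$.

The upper bound is $M\lesssim A$. In the three cases, (T1), (T2) and (T3) respectively give $A\lesssim N$, since $A_E=A_E^0$. ∎
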